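\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\VV}{\mathcal V}
\newcommand{\BB}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\THH}{\operatorname{THH}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\cent}[2]{\mathbf C_{#1}(#2)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
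\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{The $p$-rank of the unit group and the Subgroup Isomorphism Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V(\Z G)$ be the group of units of augmentation $1$ in the integral group ring of a finite group $G$. We prove that, if $G$ is $p$-solvable, then every subgroup of $V(\Z G)$ of the form $C_{p^a}\times C_p^{\,r}$ is isomorphic to a subgroup of $G$. In particular, for solvable $G$ the Subgroup Isomorphism Problem has a positive answer for elementary abelian groups of every rank. We also prove that $V(\Z G)$ and $G$ have the same $p$-rank whenever $G$ is an extension of a $p$-solvable group by a group with abelian Sylow $p$-subgroups. The proofs combine partial augmentations with the support variety of the double action module.
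\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group, and let $V(\Z G)$ be the group of units of augmentation $1$ in $\Z G$. G.~Higman asked in 1940 whether every finite subgroup of $V(\Z G)$ is isomorphic to a subgroup of $G$. This is true for nilpotent groups by a theorem of A.~Weiss \cite{W91}, and false in general by M.~Hertweck's counterexample to the Isomorphism Problem \cite{H01}. W.~Kimmerle therefore proposed to fix the subgroup and let $G$ vary.

\medskip
\begin{quote}
{\bf Subgroup Isomorphism Problem (SIP):} For which finite groups $T$ does an embedding of $T$ in $V(\Z G)$ always imply an embedding of $T$ in $G$?
\end{quote}
\medskip

The answer is positive for cyclic $p$-groups \cite{CL}, for $C_p\times C_p$ (Kimmerle and Hertweck, see \cite{H08b}) and for $C_4\times C_2$ \cite{M}. More is known when $G$ is required to be solvable. In that case Hertweck settled all cyclic groups \cite{H08a}, and E.~Pacifici, \'A.~del R\'io and M.~Vergani recently settled the Frobenius groups $C_p\rtimes C_{q^k}$ \cite{PRV}. (The N-Prime Graph Question, which led to the latter result, has since been shown to be equivalent to the Prime Graph Question \cite{V}.)

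All these groups $T$ are metacyclic. The basic test case beyond them is Problem~7 in the survey of L.~Margolis and del R\'io \cite{MdR}, which asks whether the (SIP) has a positive answer for elementary abelian groups. Recall that the \emph{$p$-rank} of a group is the largest rank of its finite elementary abelian $p$-subgroups. The problem can then be put as follows.

\medskip
\begin{quote}
{\bf Question:} Do $V(\Z G)$ and $G$ have the same $p$-rank?
\end{quote}
\medskip

For solvable groups, positive answers have required further hypotheses. The results of M.~Dokuchaev and S.~Juriaans \cite{DJ} cover, for instance, nilpotent-by-nilpotent groups and solvable groups with abelian Sylow $p$-subgroups. The theorem of Kimmerle and K.~Roggenkamp \cite{KR} applies to all solvable groups, but only to subgroups of group bases. Our main result needs no such hypothesis, and it covers all abelian $p$-groups with cyclic Frattini subgroup.

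\begin{maintheorem}\label{A}
Let $G$ be a finite $p$-solvable group, and let $T=C_{p^a}\times C_p^{\,r}$ with $a\geq1$ and $r\geq0$. If $T$ embeds in $V(\Z G)$, then $T$ embeds in $G$.
\end{maintheorem}

The case $a=1$ answers the Question for solvable groups.

\begin{maincorollary}\label{B}
If $G$ is a finite solvable group, then $V(\Z G)$ and $G$ have the same $p$-rank for every prime $p$.
\end{maincorollary}

The method also reaches groups that are not $p$-solvable.

\begin{maintheorem}\label{C}
Let $G$ be a finite group with a normal $p$-solvable subgroup $R$ such that $G/R$ has abelian Sylow $p$-subgroups. Then $V(\Z G)$ and $G$ have the same $p$-rank.
\end{maintheorem}

No assumption is made on the Sylow $p$-subgroups of $R$, or on the splitting of the extension. For example, $G/R$ may be ${\rm PSL}_2(q)$ if $p$ is odd, or a symmetric group of degree less than $p^2$. We do not settle the Question for arbitrary finite groups; Remark~\ref{final} says what is missing.

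\smallskip
As in \cite{H08a}, we work along a normal series of $G$ and apply Weiss's theorem on permutation lattices \cite{W88} to the factors that are $p$-groups. The new difficulty is that an elementary abelian subgroup of $G/N$ need not lift to $G$, even if each of its elements lifts to an element of the same order. We overcome it by following points of cohomology varieties through the series. A generic shifted cyclic subgroup, in the sense of J.~Carlson \cite{C}, determines finitely many points of the variety of $G$. These points do lift from $G/N$ to $G$, and D.~Quillen's stratification \cite{Q} turns each of them into an elementary abelian subgroup. The cyclic factor of $T$ is recovered by distributing the partial augmentations among the points and applying the $p$-th power argument of \cite{CL}. For Theorem~\ref{C} we also use M.~B\"okstedt's computation of $\THH(\Z)$, and an intersection argument modelled on R.~Bott's theorem that characteristic numbers localize at the zeros of a vector field \cite{Bo}.

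\section{Preliminary notation}

Throughout, $p$ is a prime and $G$ is a finite group. We fix an algebraically closed field $K$ of characteristic $p$ and of infinite transcendence degree over $\F_p$, and we write $\OO$ for its ring of Witt vectors. The rank of an elementary abelian $p$-group $A$ is $\rk A$. For $N\trianglelefteq G$, the natural map from a group ring of $G$ to that of $G/N$ is $\pi_N$, or simply $\pi$.

The augmentation is denoted by $\eps$. If $\mathcal C$ is a union of conjugacy classes, then $\eps_{\mathcal C}(x)$ is the sum of the coefficients of $x$ over $\mathcal C$. For the class of $g$ this is the \emph{partial augmentation} $\eps_g(x)$. Since $(\sum x_gg)^p\equiv\sum x_g^pg^p$ modulo $[KG,KG]$, we have
\begin{equation}\label{frob}
\eps_{\mathcal C}(x^p)=\eps_{\{g\,:\,g^p\in\mathcal C\}}(x)^p\qquad(x\in KG).
\end{equation}

Let $\Lambda$ be a commutative ring. A homomorphism from a group $U$ to the units of $\Lambda G$ makes $\Lambda G$ a $\Lambda[U\times G]$-module, the \emph{double action module}, by $(u,g)m=umg^{-1}$. For $x\in\Lambda G$,
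\begin{equation}\label{char}
\text{the trace of } m\mapsto xmg^{-1}\text{ on }\Lambda G\text{ is }|\cent Gg|\,\eps_g(x).
\end{equation}

We use the following known results.

\begin{enumerate}[\upshape (F1)]
\item If $u\neq1$ is a $p$-element of $V(\Z G)$, then $\eps_h(u)=0$ for every $p$-regular $h\in G$ (the Berman--Higman Theorem and \cite[Theorem~2.3]{H07}). Hence $\pi_N$ is injective on $p$-subgroups of $V(\Z G)$ if $N$ is a $p'$-group.
\item Let $\Gamma$ be a finite $p$-group and $N\trianglelefteq\Gamma$. If a $\Z_p\Gamma$-lattice is free over $\Z_pN$ and its $N$-fixed points form a permutation lattice for $\Gamma/N$, then it is a permutation lattice \cite[Theorem~2]{W88}.
\item A lattice over $\OO$ is projective if its reduction modulo $p$ is, and in that case its character vanishes on $p$-singular elements. If a lattice restricts to a permutation lattice for a Sylow $p$-subgroup, then every endomorphism of its reduction lifts. See \cite[Volume~I]{B}.
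\end{enumerate}

Set $H(G)=\bigoplus_nH^{2n}(G,K)$, and let $\VV_G$ be the set of $K$-algebra homomorphisms $H(G)\to K$. This is a cone, whose vertex we call $0$, and $\VV_{G_1\times G_2}=\VV_{G_1}\times\VV_{G_2}$. A group homomorphism $\pi$ induces a map $\pi_*$ of these cones. For an inclusion, only $0$ is mapped to $0$. The \emph{variety} $\VV_G(M)$ of a finite-dimensional $KG$-module $M$ is the zero set of the annihilator of $\Ext^*_{KG}(M,M)$ in $H(G)$. The next facts can all be found in \cite[Volume~II, Chapter~5]{B}.

\begin{enumerate}[\upshape (F1),resume]
\item Each $w\in\VV_G$ determines an elementary abelian $p$-subgroup $A(w)$, unique up to conjugacy, such that $w$ lies in the image of $\VV_H$, for $H\leq G$, if and only if $H$ contains a conjugate of $A(w)$ \cite{Q}. In particular, $\pi(A(w))$ contains a conjugate of $A(\pi_*w)$ for every homomorphism $\pi$.
\item The module $M$ is projective if and only if $\VV_G(M)=\{0\}$. For $H\leq G$, the variety $\VV_H(M)$ is the preimage of $\VV_G(M)$ \cite{AS}.
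\item Let $A$ be an elementary abelian $p$-group and $J$ the radical of $KA$, so that $J/J^2=K\otimes A$. For $\tau\in J\setminus J^2$, whether a $KA$-module $M$ is free over $K[\tau]$ depends only on $\tau+J^2$. The classes for which it is not free form, together with $0$, a closed cone, the \emph{rank variety} of $M$. It corresponds to $\VV_A(M)$ under a bijection $K\otimes A\to\VV_A$ which is natural in $A$ \cite{C,AS}. The rank variety of $K[A/S]$ is $K\otimes S$.
\end{enumerate}

\section{Varieties and partial augmentations}\label{sec:var}

In this section we fix $d\in KG$ with $d^p=1$. Let $D$ be a cyclic group of order $p$, map a generator of $D$ to $d$, and let $M=KG$ be the resulting double action module for $D\times G$. The group $D$ also acts on $KG=\End_{KG}(M)$ by conjugation, and we set
\[
\BB=(KG)^D/\Tr_1^D(KG).
\]
Partial augmentations vanish on $\Tr_1^D(KG)$, so they are defined on $\BB$.

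As $M$ is free over $KG$, we have $\Ext^*_{K[D\times G]}(M,M)=H^*(D,KG)$. Fix a generator $t$ of $H^2(D,K)$. Multiplication by $t^n$ identifies $\BB$ with $H^{2n}(D,KG)$ for every $n>0$. The action of $H(G)$ on the Ext algebra therefore gives a homomorphism of $K$-algebras
\[
\rho:H(G)\longrightarrow\BB
\]
with central image. Explicitly, represent $z\in H^{2n}(G,K)$, where $n>0$, by an exact sequence $L$ of $KG$-modules beginning and ending with $K$. Then $\Hom_{KG}(M,L\otimes M)$ is an exact sequence of $KD$-modules beginning and ending with $KG$, and $\rho(z)$ is the image of $1$ under its iterated connecting homomorphism.

Let $\Sigma=\Sigma(G)$ be the zero set of $\ker\rho$ in $\VV_G$. It is finite, because $\BB$ is finite-dimensional. Identify $\VV_D$ with $K$ by means of $t$. Since $M$ is free over $KG$, the variety $\VV_{D\times G}(M)$ meets $\{0\}\times\VV_G$ only in $0$. It is therefore the cone on $\{1\}\times\Sigma$.

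For a subset $X$ of $\VV_G$, let $y_X$ be the idempotent of $\rho(H(G))$ with value $1$ on $\Sigma\cap X$ and $0$ on $\Sigma\setminus X$. If $z\in H(G)$ takes these values, then $y_X=\rho(z^{p^m})$ for all large $m$. If an idempotent $\hat y\in(KG)^D$ represents $y_X$, then the variety of the summand $\hat yM$ is the cone on $\{1\}\times(\Sigma\cap X)$.

We call $w_0=\eps\circ\rho\in\Sigma$ the \emph{principal point}. Thus $\eps(y_X)=1$ if $w_0\in X$, and $\eps(y_X)=0$ otherwise. The $G$-coinvariants of $L\otimes M$ form the sequence $L$, with the generator of $D$ acting as $d$. Hence
\begin{equation}\label{principal}
w_0(z)\,t^n\text{ is the restriction of }z\in H^{2n}(G,K)\text{ along }KD\to KG.
\end{equation}

In a factor group of $G$ we always make these definitions with the image of $d$.

\begin{lemma}\label{quotient}
Let $N\trianglelefteq G$, let $X\subseteq\VV_{G/N}$ and set $Y=\pi_*^{-1}(X)$. Then $\pi(y_Y)=y_X$, and $y_Y=\rho(z)$ for some $z$ inflated from $G/N$.
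\end{lemma}

\begin{proof}
Let $L$ be an exact sequence of $K[G/N]$-modules. Taking $N$-coinvariants gives a morphism from $\Hom_{KG}(M,L\otimes M)$ to the corresponding sequence for $G/N$, and on the end terms this morphism is $\pi$. Hence $\pi(\rho(\inf z))=\rho(z)$ for all $z\in H(G/N)$. Choose $z$ so that, on the finite set $\Sigma(G/N)\cup\pi_*\Sigma(G)$, it is the characteristic function of $X$. For large $m$ we then have $y_X=\rho(z^{p^m})$ and $y_Y=\rho(\inf z^{p^m})$.
\end{proof}

The next lemma links the elements of $G$ to the points of $\Sigma$.

\begin{lemma}\label{centralizer}
Let $b\in\BB$, $X\subseteq\VV_G$ and $g\in G$. If $\eps_g(by_X)\neq0$, then $g$ centralizes a conjugate of $A(w)$ for some $w\in\Sigma\cap X$.
\end{lemma}

\begin{proof}
Set $C=\cent Gg$, and suppose that $C$ contains no such conjugate. Choose $\hat b,\hat y\in(KG)^D$ representing $b$ and $y_X$, with $\hat y$ idempotent. By (F4) and (F5), $\hat yM$ is projective over $K[D\times C]$. Higman's criterion gives $\hat y=\Tr_1^D(f)$ for some $f\in\End_{KC}(M)$, so that $\hat b\hat y=\Tr_1^D(\hat bf)$.

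A left transversal of $C$ in $G$ is a basis of $M$ as a right $KC$-module. For $f'\in\End_{KC}(M)$, let $\theta(f')$ be the coefficient of $g$ in the sum of the diagonal entries of $f'$. As $g$ is central in $C$, the map $\theta$ vanishes on commutators, and hence on the image of $\Tr_1^D$. On left multiplication by $x=\sum x_hh$ it takes the value $\sum_sx_{sgs^{-1}}=\eps_g(x)$, where $s$ runs over the transversal. Thus $\eps_g(\hat b\hat y)=0$, a contradiction.
\end{proof}

\section{Abelian subgroups for $p$-solvable groups: Theorem~\ref{A}}

We first record the consequence of Weiss's theorem that we need. The argument is a standard one in this subject.

\begin{lemma}\label{weiss}
Let $N$ be a normal $p$-subgroup of $G$, let $P$ be a Sylow $p$-subgroup of $G$, and let $U$ be a finite $p$-subgroup of $V(\Z G)$ with $\pi_N(U)=1$. Then $\Z_pG$ is a permutation lattice for $U\times P$, and every point stabilizer is the graph of an injective homomorphism $U\to N$.
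\end{lemma}

\begin{proof}
The lattice is free over $\Z_pN$. Its $N$-fixed points form a copy of $\Z_p[G/N]$, on which $U$ acts trivially and $P$ permutes a basis. So it is a permutation lattice by (F2).

Let $S$ be a point stabilizer. As the lattice is free over $\Z_pP$, we have $S\cap P=1$, whence $|S|\leq|U|$. As $U$ acts trivially on the $N$-fixed points, we have $U\times N\leq SN$. Comparing orders, $SN=U\times N$, so $S$ is the graph of a homomorphism $\psi:U\to N$. If $\psi(u)=1$, then the permutation character is positive at $(u,1)$. By \eqref{char} and (F1), this forces $u=1$.
\end{proof}

Let $E$ be an elementary abelian $p$-group and $J$ the radical of $KE$. We call $d\in1+J$ \emph{generic} if the coordinates of $d-1$ in $J/J^2=K\otimes E$, with respect to a basis of $E$, are algebraically independent over $\F_p$. Such an element satisfies $d^p=1$, and its image in the group algebra of any factor group of $E$ is again generic. When $E\leq V(\Z G)$, we apply Section~\ref{sec:var} to the image of $d$ in $KG$.

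\begin{lemma}\label{layer}
Let $E\leq V(\Z G)$ be an elementary abelian $p$-group, and let $d\in KE$ be generic. Let $N\trianglelefteq G$ be a $p$-group or a $p'$-group, and set $E_0=E\cap\ker\pi_N$. Then $\rk(A(w)\cap N)\geq\rk E_0$ for every $w\in\Sigma$.
\end{lemma}

\begin{proof}
We may assume $E_0\neq1$, so that $N$ is a $p$-group by (F1). Set $A=A(w)$, and let $Y\subseteq(K\otimes E)\times(K\otimes A)$ be the rank variety of the double action module $M$ for $E\times A$. This cone is defined over $\F_p$. It meets $\{0\}\times(K\otimes A)$ only in $0$, because $M$ is free over $KA$. The projection $Y\to K\otimes E$ is therefore a finite morphism, and its image is closed and defined over $\F_p$.

By (F4) and (F5), the point $(1,w)$ is the image of a point of $\VV_{D\times A}(M)$. By (F6), there is then an element $\tau$ in the radical of $KA$ such that $M$ is not free over $K[(d-1)+\tau]$. So the image of $Y$ contains the class of $d-1$. Since $d$ is generic, this image is all of $K\otimes E$.

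Choose $v\in K\otimes E_0$ lying in no subspace $K\otimes E_1$ with $E_1<E_0$, and a point of $Y$ above $v$. This point belongs to the rank variety of $M$ for $E_0\times A$. Apply Lemma~\ref{weiss} with $U=E_0$ and $P\geq A$. It shows that the latter variety is a union of subspaces $K\otimes S$, where
\[
S=\{(e,\psi(e)):e\in E_0,\ \psi(e)\in A\}
\]
and $\psi:E_0\to N$ is an injective homomorphism. By the choice of $v$, one of these groups $S$ projects onto $E_0$. For the corresponding $\psi$ we get $\psi(E_0)\leq A\cap N$.
\end{proof}

We need a second consequence of Lemma~\ref{weiss}, to control the orders of elements.

\begin{lemma}\label{singular}
Let $d\in KG$ satisfy $d^p=1$, and let $N$ be a normal $p$-subgroup of $G$. Let $e\in V(\Z G)$ have order $p$, and assume that $\pi_N(e)=1$ and that $e$ commutes with $d$ in $KG$. Let $X\subseteq\VV_{G/N}$ and $y=y_{\pi_*^{-1}(X)}$. Then $\eps_h(ey)=0$ for every $p$-regular $h\in G$.
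\end{lemma}

\begin{proof}
Set $\Gamma=\gen e\times G$ and $\Gamma_0=\gen e\times N$, so that $M$ is a module for $D\times\Gamma$. By Lemma~\ref{weiss}, the $K\Gamma$-module $M$ is projective relative to $\Gamma_0$.

We claim that $y$ has a representative commuting with $e$. By Lemma~\ref{quotient}, it is enough to show this for $\rho(z)$, where $z$ is homogeneous of degree $2n>0$ and inflated from $G/N$. Represent $z$ by an exact sequence $L$ of $K[G/N]$-modules. As $\Gamma_0$ acts trivially on $L$, the sequence $L\otimes M$ splits over $\Gamma_0$. Hence $\Hom_{K\Gamma}(M,L\otimes M)$ is an exact subsequence of $\Hom_{KG}(M,L\otimes M)$. It follows that $\rho(z)$ comes from $H^{2n}(D,\End_{K\Gamma}(M))$. Since $\End_{K\Gamma}(M)$ is the centralizer of $e$ in $KG$, the claim is proved.

Replacing this representative by a suitable polynomial in it, we may assume that it is an idempotent. By Lemma~\ref{weiss} and (F3), it lifts to an idempotent $\tilde y\in\OO G$ commuting with $e$. The point stabilizers in Lemma~\ref{weiss} meet $\gen e$ trivially, so $\OO G$ and its summand $\tilde y\OO G$ are projective over $\OO\gen e$. If $h$ is $p$-regular, then $\gen e$ is the Sylow $p$-subgroup of $\gen{(e,h)}$. Thus the character of $\tilde y\OO G$ vanishes at $(e,h)$. By \eqref{char} we get $\eps_h(e\tilde y)=0$, and we conclude by reducing modulo $p$.
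\end{proof}

Now let $R$ be a normal $p$-solvable subgroup of $G$. Choose a series
\[
R=N_0\geq N_1\geq\dots\geq N_m=1
\]
of normal subgroups of $G$ whose factors are $p$-groups or $p'$-groups, and set $G_j=G/N_j$. Let $E\leq V(\Z G)$ be an elementary abelian $p$-group, let $E_j$ be its image in $V(\Z G_j)$, and fix a generic $d\in KE$. Write $\bar w$ for the principal point of $G_0$, and define
\[
X_0=\{\bar w\},\qquad X_j=\Sigma(G_j)\cap\pi_*^{-1}(X_{j-1}),\qquad y_j=y_{X_j},
\]
where $\pi:G_j\to G_{j-1}$ is the projection.

\begin{proposition}\label{tower}
For $1\leq j\leq m$ we have $\pi(y_j)=y_{j-1}$, and $\eps(y_j)=1$ for all $j$. In particular $X_m$ is nonempty. Moreover, every $w\in X_m$ satisfies
\[
\rk A(w)\geq\rk A(\bar w)+\rk E-\rk\pi_R(E).
\]
\end{proposition}

\begin{proof}
The first assertions follow from Lemma~\ref{quotient} and $\eps(y_0)=1$. Let $w\in X_j$ with $j\geq1$, so that $\pi_*w\in X_{j-1}$. By (F4) and Lemma~\ref{layer},
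\begin{align*}
\rk A(w)&=\rk\pi(A(w))+\rk\bigl(A(w)\cap(N_{j-1}/N_j)\bigr)\\
&\geq\rk A(\pi_*w)+\rk E_j-\rk E_{j-1}.
\end{align*}
The inequality in the statement follows by induction on $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Assume $T\leq V(\Z G)$. Let $E$ be the elementary abelian subgroup of rank $r+1$ of $T$, and use the notation above with $R=G$. By Proposition~\ref{tower}, we have $\rk A(w)\geq r+1$ for every $w\in X_m$.

Take $u\in T$ of order $p^a$, and set $q=p^{a-1}$ and $e=u^q$. Both $u$ and $e$ commute with $d$. Let $i$ be minimal such that the image of $e$ in $\Z G_i$ is not $1$. Then $i\geq1$, and $N_{i-1}/N_i$ is a $p$-group by (F1).

We now compute in $G_i$. Let $\mathcal R$ be the set of its $p$-regular elements, and let $\mathcal C$ be the set of its elements of order not divisible by $p^a$. Thus $g\in\mathcal C$ if and only if $g^q\in\mathcal R$. Since $y_i$ is a central idempotent, \eqref{frob} and Lemma~\ref{singular} give
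\[
\eps_{\mathcal C}(uy_i)^q=\eps_{\mathcal R}\bigl((uy_i)^q\bigr)=\eps_{\mathcal R}(ey_i)=0.
\]
But $\eps(uy_i)=1$. So there is $\bar g\in G_i$, of order divisible by $p^a$, with $\eps_{\bar g}(uy_i)\neq0$.

The element $uy_m$ maps to $uy_i$. Hence $\eps_g(uy_m)\neq0$ for some $g\in G$ whose image is conjugate to $\bar g$, and the order of $g$ is divisible by $p^a$. By Lemma~\ref{centralizer}, $g$ centralizes an elementary abelian $p$-subgroup $A$ of rank at least $r+1$. The $p$-part of $g$ and $A$ generate an abelian $p$-group of exponent at least $p^a$ and of rank at least $r+1$. Such a group contains a copy of $T$.
\end{proof}

Corollary~\ref{B} follows, since $G\leq V(\Z G)$ and a solvable group is $p$-solvable for every $p$.

\section{Factor groups with abelian Sylow subgroups: Theorem~\ref{C}}

In view of Proposition~\ref{tower}, it remains to bound the rank of $A(\bar w)$ from below. Weiss's theorem is no longer available for this, and we use the map induced in cohomology.

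A subgroup $E\leq V(\Z G)$ gives a homomorphism of augmented rings $\alpha:\Z E\to\Z G$. Restriction of extensions along $\alpha$ is a homomorphism of graded rings
\[
\alpha^*:H^*(G,\F_p)\longrightarrow H^*(E,\F_p).
\]
It commutes with the Bockstein, because $\alpha$ is defined over $\Z$. Our first lemma shows that $\alpha^*$ detects every subgroup of order $p$. It holds for all finite groups $G$.

\begin{lemma}\label{nonzero}
Let $e\in V(\Z G)$ have order $p$, and let $d$ be its image in $KG$. Then the principal point is not $0$.
\end{lemma}

\begin{proof}
Set $y=y_{\{0\}}$; we must show that $\eps(y)=0$. A sufficiently high $p$-power of any class in $H(G)$ is the reduction of a class with coefficients in $\OO$. The construction of $\rho$ works equally over $\OO$, with $D=\gen e$, and it commutes with reduction. So $y$ is represented by the reduction of some $x\in\OO G$ commuting with $e$. Lifting idempotents in $\OO[x]$, we find an idempotent $\tilde y\in\OO G$ which commutes with $e$ and whose reduction represents $y$.

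The variety of the reduction of $(1-\tilde y)\OO G$ does not contain $(1,0)$, so this lattice is projective over $\OO D$. By (F3) and \eqref{char}, we get $\eps_h(e\tilde y)=\eps_h(e)$ for every $p$-regular $h$. This value is $0$ by (F1).

The variety of the reduction of $\tilde y\OO G$ lies in $\VV_D\times\{0\}$. If $g$ is $p$-singular, then the subgroup of order $p$ of $\gen{(e,g)}$ projects injectively to $G$. By (F5), the lattice $\tilde y\OO G$ is therefore projective over $\OO\gen{(e,g)}$, and so $\eps_g(e\tilde y)=0$.

All partial augmentations of $e\tilde y$ thus vanish, and $\eps(\tilde y)=\eps(e\tilde y)=0$.
\end{proof}

The map $\alpha$ need not respect the comultiplications, so there is no formal reason for $\alpha^*$ to commute with Steenrod powers. Nevertheless it commutes with the first one on the classes that we need.

\begin{lemma}\label{steenrod}
Let $p$ be odd, and assume that $G$ has an abelian Sylow $p$-subgroup $A$. Let $z\in H^*(G,\F_p)$ restrict on $A$ to a polynomial in first Chern classes of linear characters. Then $\alpha^*(P^1z)=P^1\alpha^*(z)$.
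\end{lemma}

\begin{proof}
All cohomology in this proof has coefficients in $\F_p$, unless stated otherwise. An action of the circle on a spectrum induces a natural operator $\sigma$ of degree $-1$ on its cohomology. This operator is a derivation for external products, and it vanishes if the action is trivial. We use two known facts about topological Hochschild homology.

First, $\THH(\Z G)\simeq\THH(\Z)\wedge(LBG)_+$, compatibly with the circle actions, where $LBG$ is the free loop space of $BG$ \cite[\S7]{HM}.

Second, let $\iota\in H^0(\THH(\Z))$ be the class of the map $\THH(\Z)\to H\Z\to H\F_p$. Then
\begin{equation}\label{bok}
P^1\iota=\sigma\nu\quad\text{for some }\nu\in H^{2p-1}(\THH(\Z)).
\end{equation}
Indeed, by B\"okstedt's computation, $H_{2p-2}(\THH(\Z))$ is spanned by the Milnor class $\xi_1$, and the circle operator maps $\xi_1$ to a nonzero class \cite[\S5]{AR}. Dually, $\sigma$ maps $H^{2p-1}$ onto $H^{2p-2}$.

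The constant loops, the unit of $\THH(\Z)$ and $\alpha$ give an equivariant map
\[
c:\Sigma^\infty BE_+\longrightarrow\THH(\Z E)\longrightarrow\THH(\Z G).
\]
The action on its source is trivial, so $c^*\sigma=0$. Let $\ev:LBG\to BG$ be evaluation at the base point. The map $\THH(\Z G)\to H\Z\wedge BG_+$ induced by $\THH(\Z)\to H\Z$ and $\ev$ is the projection to Hochschild homology with coefficients in the trivial bimodule, that is, to $\Z\otimes^{L}_{\Z G}\Z$. It is therefore natural for all homomorphisms of augmented rings. Hence $c^*(\iota\times\ev^*x)=\alpha^*(x)$ for every $x\in H^*(G)$.

Next we check that $\sigma(\ev^*z)=0$. On the component $B\cent Gg$ of $LBG$, this class is the coefficient of the generator of $H^1(\Z)$ in the pullback of $z$ along
\[
\Z\times\cent Gg\to G,\qquad(n,x)\mapsto g^nx.
\]
Its vanishing can be tested on a Sylow $p$-subgroup $Q$ of $\cent Gg$. The image of $\Z\times Q$ is the direct product of $Q$ and a $p'$-group, and $Q$ is conjugate to a subgroup of $A$. So the pullback of $z$ is a polynomial in reductions of classes of $H^2(\Z\times Q,\Z)=H^2(Q,\Z)$, and the coefficient is $0$.

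By the Cartan formula and \eqref{bok}, we conclude that
\[
P^1\alpha^*(z)-\alpha^*(P^1z)=c^*(P^1\iota\times\ev^*z)=c^*\sigma(\nu\times\ev^*z)=0.\qedhere
\]
\end{proof}

Let $k$ be the algebraic closure of $\F_p$. On a polynomial ring $k[x_1,\dots,x_r]$ we denote by $\partial$ the $k$-linear derivation with $\partial x_i=x_i^p$. It commutes with the action of ${\rm GL}_r(\F_p)$.

\begin{proposition}\label{bott}
Let $W\leq{\rm GL}_s(\F_p)$ be a $p'$-group, acting on $S=k[y_1,\dots,y_s]$. Let $f:S^W\to k[x_1,\dots,x_r]$ be a homomorphism of graded $k$-algebras commuting with $\partial$. Assume that the homogeneous elements of positive degree in $f(S^W)$ have no common zero in $\F_p^r\setminus\{0\}$. Then $f(S^W)$ has Krull dimension $r$.
\end{proposition}

\begin{proof}
We may assume $r\geq2$. Set $m=|W|$, and let $I$ be the ideal generated by the images of the homogeneous invariants of degree at least $m$. Then $\partial I\subseteq I$, and $I$ has no $\F_p$-rational zero in $\mathbb P^{r-1}$. Let $\widetilde{\mathbb P}$ be the blow-up of $\mathbb P^{r-1}$ along $I$. Write $F$ for the exceptional divisor and $H$ for the pullback of a hyperplane.

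Every nonzero point of $k^s$ has an orbit on which some linear form does not vanish, and the product of the $W$-translates of that form lies in $S^W_m$. So $S$ is finite over $k[S^W_m]$. A homogeneous equation of integral dependence now shows that each homogeneous invariant of degree at least $m$ is integral over the ideal generated by $S^W_m$. Thus $I$ is integral over the ideal generated by $f(S^W_m)$. As $I$ becomes invertible on $\widetilde{\mathbb P}$, the space $f(S^W_m)$ generates the line bundle of the divisor $mH-F$.

Suppose that $f(S^W)$ has dimension less than $r$. Then this linear system maps $\widetilde{\mathbb P}$ to a variety of dimension less than $r-1$, so
\[
(mH-F)^{r-1}=0.
\]
We will show that $p$ divides $H^a\cdot F^{b+1}$ whenever $a,b\geq0$ and $a+b=r-2$. Since $H^{r-1}=1$, it will follow that $p$ divides $m^{r-1}$, a contradiction.

Let $U$ be the complement in $\mathbb P^{r-1}$ of the rational points. It is covered by the open sets $U_{ij}$ on which $x_i$ and $\eta=(x_j/x_i)^p-x_j/x_i$ are invertible. Let $\Lambda$ be the graded ring obtained from $k[x_1,\dots,x_r]$ by inverting $x_i$ and $\eta$. The derivation $\delta=x_i^{1-p}\partial$ preserves the degrees in $\Lambda$, and
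\[
\delta x_i=x_i,\qquad\delta(x_l/x_i)=(x_l/x_i)^p-x_l/x_i,\qquad\delta\eta=-\eta.
\]
It follows that $\delta^p=\delta$, as can be checked on the elements $x_i$ and $x_l/x_i$. Let $\Lambda'$ be the kernel of $\partial$ on $\Lambda$. Decomposing into eigenspaces of $\delta$, we obtain
\[
\Lambda=\bigoplus_{l=0}^{p-1}\Lambda'\eta^l,\qquad I\Lambda=(I\Lambda\cap\Lambda')\Lambda.
\]
Moreover, $\Lambda'$ contains the unit $x_i\eta$, which has degree $1$.

The degree zero parts of the rings $\Lambda'$ glue to a variety $U'$, with a finite flat morphism $U\to U'$ of degree $p$. By the preceding paragraph, the hyperplane bundle and the ideal sheaf of $I$ on $U$ are both pulled back from $U'$. Now $F$ lies over $U$, and blowing up commutes with flat base change. So $F$ is finite and flat of degree $p$ over the exceptional divisor $F'$ of a blow-up of $U'$. Furthermore, the line bundles of $H$ and $F$, restricted to $F$, are pulled back from $F'$. The scheme $F'$ is proper, being the image of $F$. By the projection formula \cite[Example~1.7.4 and Proposition~2.5]{Fu}, the number $H^a\cdot F^b\cdot F$ is $p$ times an intersection number on $F'$, as required.
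\end{proof}

\begin{proposition}\label{top}
Assume that $G$ has an abelian Sylow $p$-subgroup $A$, which is elementary abelian if $p=2$. Let $E\leq V(\Z G)$ be an elementary abelian $p$-group, and let $d\in KE$ be generic. Then the principal point $w_0$ satisfies $\rk A(w_0)\geq\rk E$.
\end{proposition}

\begin{proof}
Set $r=\rk E$, and let $W$ be the $p'$-group $\mathbf N_G(A)/\cent GA$. Restriction identifies $H^*(G,\F_p)$ with $H^*(A,\F_p)^W$ \cite{Sw}.

If $p$ is odd, let $S$ be the subring of $H^*(A,\F_p)$ generated by the first Chern classes of the linear characters. If $p=2$, let $S=H^*(A,\F_2)$. In either case $S$ is a polynomial ring on which $W$ acts linearly, and $H^*(G,\F_p)$ is finite over $S^W$. Also, $H^*(E,\F_p)$ modulo its nilradical is a polynomial ring $\F_p[x_1,\dots,x_r]$. On both polynomial rings the derivation $\partial$ is induced by $P^1$ if $p$ is odd, and by the Bockstein if $p=2$.

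Thus $\alpha^*$ induces a graded homomorphism $f:S^W\to\F_p[x_1,\dots,x_r]$ which commutes with $\partial$; for odd $p$ this is Lemma~\ref{steenrod}. Evaluation at a nonzero point of $\F_p^r$ corresponds to restriction to a subgroup of order $p$ of $E$. By Lemma~\ref{nonzero} and \eqref{principal}, such a point is not a common zero of the homogeneous elements of positive degree in $f(S^W)$. After extending scalars to $k$, Proposition~\ref{bott} shows that $f(S^W)$ has Krull dimension $r$.

Let $v_1,\dots,v_r$ be the coordinates of $d-1$ in the basis of $E$ dual to $x_1,\dots,x_r$. Up to a common nonzero factor, restriction along $KD\to KE$ evaluates $x_i$ at $v_i^p$ if $p$ is odd, and at $v_i$ if $p=2$ \cite{C}. We normalize $t$ so that this factor is $1$. Since the $v_i$ are algebraically independent, \eqref{principal} shows that the values of $w_0$ on $\bigoplus_nH^{2n}(G,\F_p)$ generate a field of transcendence degree $r$ over $\F_p$. On the other hand, $w_0$ factors through restriction to $A(w_0)$, and the even cohomology of that group over $\F_p$ has Krull dimension $\rk A(w_0)$. Hence $r\leq\rk A(w_0)$.
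\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
We may take $R$ to be the largest normal $p$-solvable subgroup of $G$. If $p=2$, then the Sylow $2$-subgroups of $G/R$ are elementary abelian. This follows from Walter's theorem \cite{Wa}, by which $G/R$ has a normal subgroup of odd index that is a direct product of simple groups with elementary abelian Sylow $2$-subgroups.

Let $E\leq V(\Z G)$ be an elementary abelian $p$-group. Proposition~\ref{top}, applied to $G/R$ and $\pi_R(E)$, gives $\rk A(\bar w)\geq\rk\pi_R(E)$. Proposition~\ref{tower} then provides a subgroup $A(w)$ of $G$ with $\rk A(w)\geq\rk E$.
\end{proof}

\begin{remark}\label{final}
By Proposition~\ref{tower}, the Question has a positive answer for all finite groups if the conclusion of Proposition~\ref{top} holds for every finite group with no nontrivial normal $p$-solvable subgroup. We do not know whether it does. Our proof uses cohomology classes of degree prime to $p$ with no common nonzero root, and these need not exist when the Sylow $p$-subgroups are nonabelian.
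\end{remark}

\end{document}
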